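\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\cO}{\mathcal{O}}

\title{All fronts in the wake of a parameter ramp:\\ classification and interface asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Allen--Cahn equation with a hyperbolic tangent ramp of slope $\eps$ that moves with speed $c$. For every $\eps>0$ and $c\in(0,2)$, we find all fronts that travel with the ramp. For each $k\ge0$ there is, up to sign, exactly one front with $k$ zeros. It is a transverse heteroclinic orbit and has exactly $k$ unstable eigenvalues. We locate its interface by an estimate that is uniform in $\eps$, $c$ and $k$, and that covers both $c\gg\eps^{1/3}$ and the limit $c\to2$ at fixed $\eps$. For fixed $c$ and $k$, the value of the ramp at the interface has a complete expansion in powers of $\eps^{1/3}$, without logarithms. In particular, the $\cO(\eps\ln\eps)$ remainder in a theorem of Goh, Kaper, Scheel and Vo is, to leading order, a negative multiple of $\eps$. The classification rests on amplitude--phase coordinates, in which the problem becomes a Duffing equation with a convex weight.
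\end{abstract}

\section{Introduction}

A directional quench destabilizes a medium behind a moving boundary, and thereby selects the structure that forms there. When the boundary is a gradual ramp, the new state can lag far behind the point at which the old one loses stability. Two basic questions are which fronts such a ramp supports and where their interfaces lie. We address both in the simplest model.

\paragraph{The model}
Consider $u_t=u_{xx}-\tanh(\eps(x-ct))u-u^3$ with $\eps>0$. Waves that travel with the ramp are functions of $\zeta=ct-x$ and solve
\begin{equation}\label{e:tw}
u''-cu'+\mu u-u^3=0,\qquad \mu(\zeta)=\tanh(\eps\zeta).
\end{equation}
A \emph{front} is a solution with $u(-\infty)=0$ and $u(+\infty)=\pm1$. Since $\mu'=\eps(1-\mu^2)$, fronts are the heteroclinic orbits of an autonomous system for $(u,u',\mu)$ that lie in $W^{\mathrm u}(0,0,-1)\cap W^{\mathrm s}(\pm1,0,1)$. Both manifolds are two-dimensional. The \emph{interface} $\zeta_\fr$ is the largest point at which $|u|=c/4$, and $\mu_\fr=\mu(\zeta_\fr)$. We write $-\Omega_0>-\Omega_1>\cdots$ for the zeros of the Airy function $\Ai$, and $\gamma=1-c^4/16$.

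\subsection{Earlier work on dynamic fronts}

Goh, Kaper, Scheel and Vo \cite[Theorem 1]{GKSV} showed that, for fixed $c\in(0,2)$ and small $\eps$, there is a monotone, transverse front with
\begin{equation}\label{e:old}
\mu_\fr=c^2/4+\Omega_0\gamma^{2/3}\eps^{2/3}+\cO(\eps\ln\eps).
\end{equation}
They also proved that it is stable. They predicted sign-changing fronts of increasing Morse index \cite[\S\S8.1--8.2]{GKSV}, indicated that their analysis should extend to $c\gg\eps^{1/3}$ \cite[\S8.3]{GKSV}, and left open the limit $c\to2$ at fixed $\eps$ \cite[Remark 3.1]{GKSV}.

Goh, Kaper and Scheel \cite{GKS} then treated the linear ramp, which is the inner problem for $c\sim\eps^{1/3}$. They proved existence, uniqueness and transversality of its monotone front at every speed. Related Ginzburg--Landau problems have been studied by formal asymptotics in \cite{CC,GKPR}. Positive fronts also appear in ecology as forced waves, where existence and uniqueness are known without slow variation \cite{HZ,BF}. The existence and uniqueness of the \emph{positive} front below should therefore be regarded as known. We are not aware of an earlier classification of the sign-changing fronts, or of a refinement of \eqref{e:old}.

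\subsection{Main existence result for all $\eps>0$}

\begin{Theorem}\label{t:1}
Let $\eps>0$ and $c\in(0,2)$. The bounded solutions of \eqref{e:tw} on $\R$ are exactly $0$ and $\pm u_k$, $k=0,1,2,\dots$, where:
\begin{enumerate}
\item[(i)] $u_k$ is a front with exactly $k$ zeros, and is positive near $-\infty$. After its last zero (everywhere, if $k=0$), $(-1)^ku_k'>0$.
\item[(ii)] $W^{\mathrm u}(0,0,-1)$ and $W^{\mathrm s}((-1)^k,0,1)$ intersect transversely along $u_k$.
\item[(iii)] The spectrum of $\partial_\zeta^2-c\partial_\zeta+\mu-3u_k^2$ on $L^2(\R)$ meets $\{\mathrm{Re}\,\lambda\ge0\}$ in exactly $k$ points, which are simple positive eigenvalues.
\end{enumerate}
For $c\ge2$, the only bounded solution is $0$.
\end{Theorem}

As in the work of Coffman and Kwong \cite{Cof,Kw}, we prove uniqueness by counting the zeros of the derivative with respect to a shooting parameter; see \cite{CGY} for sign-changing solutions of radial problems. The difficulty is the lower bound on this count. We obtain it from the convexity of a weight built from the linearization at $u=0$.

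\subsection{Main results on the interface location}

The location is determined by two objects. The first is linear. Set
\[
q=\mu-c^2/4,\qquad \omega=\sqrt{1-c^2/4},\qquad \kappa=\sqrt{1+c^2/4}.
\]
Let $\psi$ be a solution of $\psi''+q\psi=0$ that is positive near $-\infty$ and decays there, and let $\zeta_0<\zeta_1<\cdots$ be its zeros. Up to a positive factor, $\psi$ is given by the hypergeometric function
\begin{equation}\label{e:hyp}
\re^{\kappa\zeta}\,{}_2F_1\Big(\frac{\kappa+\ri\omega}{2\eps},\frac{\kappa-\ri\omega}{2\eps};1+\frac\kappa\eps;-\re^{2\eps\zeta}\Big).
\end{equation}
The second is the classical critical KPP front, the increasing solution of
\[
\Phi''-2\Phi'+\Phi-\Phi^3=0,\qquad \Phi(-\infty)=0,\quad\Phi(0)=\tfrac12,\quad\Phi(+\infty)=1.
\]
It satisfies $\Phi=\cO(|s|\re^s)$ as $s\to-\infty$. Define the absolute constant
\begin{equation}\label{e:sstar}
s_*=\int_\R s\,\re^{-s}\Phi^3\,ds\Big/\int_\R\re^{-s}\Phi^3\,ds .
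\end{equation}
Appendix \ref{a:1} shows that $s_*>1/6$. Let $\zeta_{\fr,k}$ and $\mu_{\fr,k}$ refer to the front $u_k$.

\begin{Theorem}\label{t:2}
There are absolute constants $\eta_0,C>0$ with the following property. Let $\eps>0$, $c\in(0,2)$, $k\ge0$, and $\eta=4q(\zeta_k)/c^2$. Then
\begin{equation}\label{e:eta}
0<\eta\le Cc^{-2}\min\big\{((k+1)\eps)^{2/3},\,2-c\big\},
\end{equation}
and, if $\eta\le\eta_0$,
\begin{equation}\label{e:loc}
\Big|\zeta_{\fr,k}-\zeta_k+\frac{2s_*}{c}\Big|\le\frac{C\eta}{c}.
\end{equation}
\end{Theorem}

For $k=0$, the estimate \eqref{e:loc} thus holds whenever $c\eps^{-1/3}$ is large, and also for all $\eps$ when $c$ is close to $2$. The two singular limits take the following form.

\begin{Theorem}\label{t:3}
Fix $k\ge0$.
\begin{enumerate}
\item[(i)] For fixed $c\in(0,2)$ and $\eps\to0$, $\mu_{\fr,k}$ has an asymptotic expansion to all orders in powers of $\eps^{1/3}$. It begins
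\begin{equation}\label{e:new}
\mu_{\fr,k}=\frac{c^2}4+\Omega_k\gamma^{2/3}\eps^{2/3}-\frac{2s_*\gamma}{c}\,\eps-\frac{c^2}{5}\Omega_k^2\gamma^{1/3}\eps^{4/3}+\cO(\eps^{5/3}).
\end{equation}
\item[(ii)] For fixed $\eps>0$ and $c\to2^-$,
\[
\zeta_{\fr,k}=\frac{(k+1)\pi}{\sqrt{1-c^2/4}}+\frac1\eps\Big[\frac{\Gamma'}{\Gamma}\Big(\frac1{\sqrt2\,\eps}\Big)-\Gamma'(1)\Big]+\frac1{\sqrt2}-s_*+\cO(2-c).
\]
\end{enumerate}
\end{Theorem}

Since $s_*\ne0$, the true order of the remainder in \eqref{e:old} is exactly $\eps$. The negative corrections in \eqref{e:new} are consistent with the exponent $0.650<2/3$ measured numerically in \cite{GKSV}.

\subsection{Outline}
Section \ref{s:set} introduces the coordinates and proves convexity of the weight. Section \ref{s:count} proves Theorem \ref{t:1}. Sections \ref{s:int} and \ref{s:exp} prove Theorems \ref{t:2} and \ref{t:3}. Section \ref{s:disc} describes what remains open. The proofs do not use the results of \cite{GKSV}.

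\section{Setup: amplitude--phase coordinates}\label{s:set}

Fix $\eps>0$ and $c\in(0,2)$. The function $w=\re^{-c\zeta/2}u$ solves
\begin{equation}\label{e:w}
w''+qw=\re^{c\zeta}w^3=u^2w .
\end{equation}
We remove the linear inhomogeneity by the classical amplitude--phase transformation \cite{Mil}. Let $\Psi$ be the solution of $\Psi''+q\Psi=0$ with $\Psi\sim\omega^{-1/2}\re^{\ri\omega\zeta}$ as $\zeta\to+\infty$. Write $\Psi'/\Psi=-r+\ri p$. Then $p=|\Psi|^{-2}>0$ and
\begin{equation}\label{e:rp}
p'=2rp,\qquad r'=q+r^2-p^2,\qquad (r,p)(+\infty)=(0,\omega).
\end{equation}
The real and imaginary parts of $\Psi$ are independent, so $|\Psi|$ grows exponentially at $-\infty$. Hence $t=\int_{-\infty}^\zeta p$ maps $\R$ onto $(0,\infty)$, and we may take $\psi=p^{-1/2}\sin t$. Dots denote derivatives in $t$. With $w=p^{-1/2}v(t)$, equation \eqref{e:w} becomes
\begin{equation}\label{e:v}
\ddot v+v=Kv^3,\qquad K=\re^{c\zeta}p^{-3}.
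\end{equation}
Using $\dot K=K(c-6r)/p$, we find
\begin{equation}\label{e:Kdd}
\ddot K=Kp^{-2}\big[(c-7r)^2-r^2-6r'\big].
\end{equation}

\begin{Proposition}\label{p:convex}
For $t\ge\pi/2$ we have $q'\le q^{3/2}$ and $\ddot K>0$.
\end{Proposition}

On $\{q>0\}$, the ratio $q'/q^{3/2}$ decreases from $\infty$ to $0$. Let $\zeta_*>0$ be the point at which it equals $1$, and let $t_*=t(\zeta_*)$. We prove convexity for $t\ge t_*$, and then show that $t_*<\pi/2$.

\subsection{Convexity beyond $t_*$}

\begin{Lemma}\label{l:r}
For $t\ge t_*$ we have $r>0$ and $-r'\ge r^2/5$.
\end{Lemma}

\begin{proof}
Qualitative monotonicity results for $|\Psi|$ go back to Hartman \cite{Har}. We need a quantitative version.

\emph{Step 1: identities.} By \eqref{e:rp}, $\ddot r+4r=h$, where $h=q'/p^2$. Put $g=-\dot h$ and $G=\ddot h$. The functions $h,g,G$ decay exponentially as $t\to\infty$, and $r,\dot r\to0$. Hence $r(t)=\frac12\int_0^\infty h(t+\tau)\sin2\tau\,d\tau$. Integration by parts gives
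\begin{equation}\label{e:int}
r=\frac12\int_0^\infty g\sin^2\tau\,d\tau,\qquad
-\dot r=\frac12\int_0^\infty G\sin^2\tau\,d\tau,\qquad
h-4r=\frac12\int_0^\infty G\sin2\tau\,d\tau,
\end{equation}
where $g$ and $G$ are evaluated at $t+\tau$. Define
\[
R=\frac rp,\qquad N=-\frac{r'}{p^2}=-\frac{\dot r}p,\qquad M=\frac{2\eps\mu}p,\qquad X=\frac hp,\qquad \ell=M+4R .
\]
Since $q''=-2\eps\mu q'$, we have $g=\ell h$ and $G=(\ell^2-\dot\ell)h$. Moreover,
\[
\frac q{p^2}=1-N-R^2,\qquad \dot R=-N-2R^2,\qquad \dot M=M\Big(\frac{q'}{\mu p}-2R\Big).
\]
For $t\ge t_*$ we have $0<q<\mu$. Thus, with $Y=q'/(qp)$,
\begin{equation}\label{e:ell}
\tfrac12\ell^2-\dot\ell\ \ge\ \tfrac12M^2+6MR+16R^2+4N-MY .
\end{equation}

\emph{Step 2: $G$ is positive.} As $t\to\infty$, $\ell\to2\eps/\omega$ and $\dot\ell\to0$, so $G>0$ for large $t$. Suppose that $t\ge t_*$ and $G>0$ on $(t,\infty)$. Then $g>0$ on $[t,\infty)$, and \eqref{e:int} gives $R>0$ and $N>0$ at $t$. Hence $q<p^2$. Together with $q'\le q^{3/2}$, this gives $X\le1$ and $Y\le1$. The last identity in \eqref{e:int} gives $h-4r\le g/2$. Therefore
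\begin{equation}\label{e:X}
X\le4R+\tfrac12\ell X\le6R+\tfrac12M .
\end{equation}
If $M\ge2$, then $MY\le M^2/2$. If $M\le2$, we use $Y=X+Y(N+R^2)$ to get
\[
MY\le6MR+\tfrac12M^2+2N+2R^2 .
\]
In both cases \eqref{e:ell} yields
\begin{equation}\label{e:G}
G/h\ge\tfrac12\ell^2+14R^2>0
\end{equation}
at $t$. So $G$ cannot have a last zero in $[t_*,\infty)$, and all these inequalities hold on $[t_*,\infty)$. By \eqref{e:X},
\[
X\ell\le\tfrac12M^2+8MR+24R^2\le\ell^2+28R^2 .
\]
Hence \eqref{e:G} implies $G\ge\frac12Xg$ and $G\ge\frac12Mg$.

\emph{Step 3: the lower bound.} Fix $t_0\ge t_*$, and mark values at $t_0$ by a subscript $0$. For $t=t_0+\tau$, use $\sigma=h/h_0\in(0,1]$ as the variable of integration. Since $q'$ decreases, $p_0/p\ge\sigma^{1/2}$. Since $\mu$ increases, it follows that
\[
X\ge X_0\sigma^{3/2},\qquad M\ge M_0\sigma^{1/2}.
\]
The first identity in \eqref{e:int} reads $b:=\int_0^1\sin^2\tau\,d\sigma=2R_0/X_0$. Because $0\le\sin^2\tau\le1$,
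\[
\int_0^1\sigma^a\sin^2\tau\,d\sigma\ge\int_0^b\sigma^a\,d\sigma=\frac{b^{a+1}}{a+1}\qquad(a>0).
\]
The second identity in \eqref{e:int}, with the two lower bounds on $G$, now gives
\[
N_0\ge\tfrac1{10}X_0^2b^{5/2}=\tfrac25R_0^2b^{1/2},\qquad N_0\ge\tfrac16X_0M_0b^{3/2}.
\]
If $b\ge1/4$, the first bound gives $N_0\ge R_0^2/5$. If $b<1/4$, then $R_0<X_0/8$, so $M_0>X_0/2$ by \eqref{e:X}. The second bound then gives $N_0\ge\frac13R_0^2b^{-1/2}\ge\frac23R_0^2$.
\end{proof}

\subsection{The position of $t_*$}

\begin{Lemma}\label{l:psi}
We have $\psi>0$ and $\psi'>0$ on $(-\infty,\zeta_*]$.
\end{Lemma}

\begin{proof}
Let $q_*=q(\zeta_*)$. On $[-\zeta_*,\zeta_*]$ we have $q'\ge q_*^{3/2}$, and on $(-\infty,-\zeta_*]$ we have $q\le-q_*$. In the variable $x=q_*^{1/2}(\zeta_*-\zeta)-1\ge-1$, this gives $q/q_*\le-\min(x,1)$. Thus $\rho=q_*^{-1/2}\psi'/\psi$ satisfies
\[
\rho_x\le\rho^2-\min(x,1).
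\]
Since $\rho\to\kappa q_*^{-1/2}>1$ as $x\to\infty$, we have $\rho\ge1$ for $x\ge1$.

On $[-1,1]$ we compare with $\rho_0=-f_x/f$, where $f=f_1-0.7f_2$ and
\[
f_1=1+\frac{x^3}6+\frac{x^6}{180}+\frac{x^9}{12960}+\cdots,\qquad
f_2=x+\frac{x^4}{12}+\frac{x^7}{504}+\frac{x^{10}}{45360}+\cdots
\]
solve $f_{xx}=xf$. With errors below $10^{-3}$, these series give
\[
f(1)=0.4126,\qquad f_x(1)=-0.4092,\qquad f_x(-1)=-0.0089 .
\]
On $[-1,1]$, $f_1$ is positive and $f_2/f_1$ increases, so $f>0$. Hence $\rho_0$ solves $\rho_{0,x}=\rho_0^2-x$ there, with $\rho_0(1)<1$ and $\rho_0(-1)>0$. Comparison in the direction of decreasing $x$ gives $\rho>\rho_0$ on $[-1,1]$. So $\psi$ has no zero in $(-\infty,\zeta_*]$, and $\psi'(\zeta_*)>0$. Finally, $\psi'$ increases where $q<0$ and decreases where $q>0$, so it is positive on the whole interval.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:convex}]
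Lemma \ref{l:psi} gives $t_*<\pi$ and $0<\psi'/\psi=-r+p\cot t_*$ at $\zeta_*$. Since $r(\zeta_*)>0$, we get $t_*<\pi/2$. For $t\ge t_*$, the bracket in \eqref{e:Kdd} is at least $r^2/5>0$ by Lemma \ref{l:r}.
\end{proof}

\section{Counting zeros: the proof of Theorem \ref{t:1}}\label{s:count}

\subsection{The shooting family}

Along solutions of \eqref{e:tw}, the energy $E=\frac12u'^2+\frac12\mu u^2-\frac14u^4$ satisfies $E'=cu'^2+\frac12\mu'u^2$.

\begin{Lemma}\label{l:bdd}
For $c>0$, every nonzero bounded solution is a front.
\end{Lemma}

\begin{proof}
The derivatives of a bounded solution are bounded. Limits of its translates at $-\infty$ are bounded solutions of $u''-cu'=u+u^3$, and vanish by the maximum principle. So $(u,u')\to0$ at $-\infty$, and $E$ increases from $0$ to a positive limit. Limits of translates at $+\infty$ solve the equation with $\mu=1$ and have constant positive energy. They are therefore equal to $\pm1$.
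\end{proof}

A solution that tends to zero at $-\infty$ decays like $\re^{(c/2+\kappa)\zeta}$. Such solutions form a smooth family $u(\cdot\,;A)$, labelled by $A=\lim_{\zeta\to-\infty}w/\psi$. Indeed, on a left half-line, $f=w/\psi$ is obtained by contraction from
\begin{equation}\label{e:volt}
f(\zeta)=A+\int_{-\infty}^\zeta\psi(\sigma)^{-2}\int_{-\infty}^\sigma\re^{c\tau}\psi(\tau)^4f(\tau)^3\,d\tau\,d\sigma .
\end{equation}
By symmetry we take $A>0$. We record three facts.
\begin{enumerate}
\item[(F1)] By \eqref{e:volt}, $v/\sin t=f$ increases from $A$ for $t<\pi$, as long as the solution exists. So $u$ has no zero before $\zeta_0$, and $\dot v>0$ for $t\le\pi/2$.
\item[(F2)] At a first point where $|u|=1$, we have $uu'\ge0$. From then on $u''=cu'+u(u^2-\mu)$ has the sign of $u$. So $u$ is unbounded and has no further zeros.
\item[(F3)] All zeros of $u$ are simple. We denote them by $z_1(A)<z_2(A)<\cdots$.
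\end{enumerate}
The function $y=\partial_Aw$ solves $y''+(q-3u^2)y=0$, and $y/\psi\to1$ at $-\infty$.

\subsection{Zeros of the linearization}

\begin{Lemma}\label{l:key}
Let $v$ solve \eqref{e:v} on $[\alpha,\beta]$, where $\ddot K>0$. Suppose that $\dot v(\alpha)=\dot v(\beta)=0$, that $\dot v\ne0$ in $(\alpha,\beta)$, and that $v$ vanishes at a point of $(\alpha,\beta)$. Then every solution of $\ddot\phi+(1-3Kv^2)\phi=0$ has a zero in $(\alpha,\beta)$.
\end{Lemma}

\begin{proof}
Differentiate \eqref{e:v} and test with $\dot v$. This gives
\[
\int_\alpha^\beta\big(\ddot v^2-(1-3Kv^2)\dot v^2\big)\,dt=-I,\qquad I=\int_\alpha^\beta\dot Kv^3\dot v\,dt .
\]
A solution without zeros in $(\alpha,\beta)$ would make this quadratic form nonnegative on $H^1_0(\alpha,\beta)$. It therefore suffices to show that $I>0$.

Use $\sigma=v^4/4$ as the variable on each side of the zero of $v$. Denote the inverse functions by $t_-:[0,\sigma_-]\to[\alpha,\beta]$ on the left and $t_+:[0,\sigma_+]\to[\alpha,\beta]$ on the right. Then
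\[
I=\int_0^{\sigma_+}\dot K(t_+)\,d\sigma-\int_0^{\sigma_-}\dot K(t_-)\,d\sigma .
\]
Let $m=\min(\sigma_-,\sigma_+)$. The contribution of $[0,m]$ is positive, because $\dot K$ increases. To control the rest, integrate $\frac{d}{dt}\frac12(\dot v^2+v^2)=K\dot\sigma$ to obtain
\begin{equation}\label{e:lev}
\tfrac12\dot v(t_+(m))^2-\tfrac12\dot v(t_-(m))^2=\int_0^m\big(K(t_+)-K(t_-)\big)\,d\sigma .
\end{equation}
If $\sigma_+\ge\sigma_-$, the left side is nonnegative. Then $K$ is not strictly decreasing on $[\alpha,t_+(m)]$, so $\dot K>0$ on $[t_+(m),\beta]$. If $\sigma_+<\sigma_-$, the left side is negative. Then $K$ is not increasing on $[t_-(m),\beta]$, so $\dot K<0$ on $[\alpha,t_-(m)]$. In both cases the remaining contribution to $I$ is nonnegative.
\end{proof}

\begin{Proposition}\label{p:zeros}
\begin{enumerate}
\item[(a)] Wherever $z_j(A)$ exists, $dz_j/dA>0$.
\item[(b)] If $u(\cdot\,;A)$ is a front with $k$ zeros, then $y$ has exactly $k$ zeros, and $(y,y')$ does not tend to zero at $+\infty$.
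\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Upper bound.} We have $(y'w-yw')'=2u^2yw$. By Sturm's argument, $w$ vanishes strictly between any two zeros of $y$. Here $-\infty$ counts as a zero of $y$. So does $+\infty$, if $u$ is a front and $(y,y')\to0$ there.

\emph{Lower bound.} Around each zero of $v$, take the maximal interval on which $\dot v\neq0$. These intervals are disjoint, and they lie in $t>\pi/2$ by (F1). Such an interval ends at a zero of $\dot v$ if $v$ has a later zero. This is also true if $u$ is a front, because then $v=p^{1/2}\re^{-c\zeta/2}u\to0$ at $+\infty$. In both cases, Proposition \ref{p:convex} and Lemma \ref{l:key} show that $\phi=p^{1/2}y$ vanishes in the interval.

For (a), $y$ thus has at least $j-1$ zeros in $(-\infty,z_j)$ and at most $j-1$ in $(-\infty,z_j]$. So $y(z_j)$ has sign $(-1)^{j-1}$, while $w'(z_j)$ has sign $(-1)^j$. Hence $dz_j/dA=-y(z_j)/w'(z_j)>0$.

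For (b), $y$ has at least $k$ zeros. A further zero, or decay at $+\infty$, would force $k+1$ zeros of $w$.
\end{proof}

\subsection{Completing the proof}

\paragraph{Transversality and spectrum}
Let $u$ be a front with $k$ zeros. In a plane $\mu=\mathrm{const}$, the tangent to $W^{\mathrm u}$ is given by $\partial_Au=\re^{c\zeta/2}y$ and its derivative. If it were tangent to $W^{\mathrm s}$, it would decay at $+\infty$, contrary to Proposition \ref{p:zeros}(b). This proves (ii).

The self-adjoint operator $\partial_\zeta^2+q-3u^2$ has essential spectrum $(-\infty,-\kappa^2]$. By Sturm's oscillation theorem \cite[\S14]{Wei}, the number of its positive eigenvalues equals the number of zeros of $y$, which is $k$. They are simple, and $0$ is not an eigenvalue by Proposition \ref{p:zeros}(b). The operator in (iii) has essential spectrum in $\mathrm{Re}\,\lambda\le-1$. For $\mathrm{Re}\,\lambda\ge0$, at each end of the line, it has one spatial exponent with negative real part and one with real part greater than $c/2$. Multiplication by $\re^{-c\zeta/2}$ therefore identifies the generalized eigenspaces of the two operators. This proves (iii).

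\paragraph{Solutions near a front}
The unstable manifold of the saddle $(1,0,1)$ is a curve in the plane $\mu=1$. On one branch $u>1$. On the other, $E$ increases from $1/4$, so $u'$ cannot vanish; thus $u$ decreases, crosses zero once, and passes $-1$. The saddle $(-1,0,1)$ is symmetric.

Suppose that $A_*$ gives a front with $k$ zeros. By transversality, the family crosses $W^{\mathrm s}$ at $A_*$. So nearby solutions leave the saddle along one branch or the other, according to the sign of $A-A_*$. With (F2), we conclude:
\begin{equation}\label{e:near}
\text{near $A_*$, solutions have $k$ zeros on one side of $A_*$ and $k+1$ zeros on the other.}
\end{equation}

\paragraph{Existence and uniqueness}
For $j\ge1$, let $S_j$ be the open set of $A>0$ for which $z_j(A)$ exists. It contains all small $A$, because $w/A\to\psi$ locally uniformly as $A\to0$, and $\psi$ has infinitely many zeros. It is bounded, because by (F1) $u$ reaches $1$ before $\zeta_0$ when $A$ is large.

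Suppose that $A_n\in S_j$, $A_n\to A>0$, and $z_j(A_n)$ is bounded. By (F2), $|u(\cdot\,;A_n)|<1$ up to $z_j(A_n)$. The zeros cannot merge in the limit, by (F3). Hence $A\in S_j$. Since $z_j$ is increasing, no component of $S_j$ can have a positive left endpoint. Therefore
\begin{equation}\label{e:S}
S_{k+1}=(0,A_k)\quad\text{for some }A_k\in(0,\infty),\qquad k\ge0,
\end{equation}
and $z_{k+1}\to\infty$ as $A\uparrow A_k$. It follows that $u_k:=u(\cdot\,;A_k)$ is bounded on $\R$. By Lemma \ref{l:bdd} it is a front, and it has at most $k$ zeros. By \eqref{e:near} and \eqref{e:S}, it has exactly $k$. Conversely, if $A_*>0$ gives a front with $k$ zeros, then \eqref{e:near} shows that $A_*$ is a boundary point of $S_{k+1}$. So $A_*=A_k$.

\paragraph{Monotonicity, and the case $c\ge2$}
Choose the sign so that $u>0$ after its last zero, and suppose that $u'$ has a first zero in that region. There $u''\le0$, so $u^2\le\mu$ and $u'''=cu''-\mu'u<0$. Afterwards, as long as $u'<0<u$, we have $u^2<\mu$ and hence $u''<0$. So $u$ vanishes again, a contradiction. This completes (i).

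If $c\ge2$, a bounded solution has $w\to0$ at both ends, and $w''=(u^2-q)w$ with $q<0$. The maximum principle gives $w=0$. \qed

\section{Dynamics near the interface: the proof of Theorem \ref{t:2}}\label{s:int}

We first prove \eqref{e:eta}. Let $q_k=q(\zeta_k)$, which is positive by Lemma \ref{l:psi}. Clearly $q_k\le1-c^2/4\le2-c$. Since $q'\le\eps$, we have $q\ge q_k/2$ on the interval of length $q_k/(2\eps)$ that ends at $\zeta_k$. This interval contains at most $k+1$ zeros of $\psi$. By Sturm comparison, its length is at most $(k+1)\pi(2/q_k)^{1/2}$. This gives \eqref{e:eta}.

Now assume $\eta\le1/4$. In this section, all constants and limits are uniform in $\eps$, $c$ and $k$. Set
\[
s=\frac c2(\zeta-\zeta_k),\qquad U=(-1)^k\frac2c\,u,\qquad Q=\frac{4q}{c^2},\qquad Z=\re^{-s}U .
\]
Primes now denote derivatives in $s$. Then $Q(0)=\eta$ and
\begin{equation}\label{e:U}
U''-2U'+(1+Q)U-U^3=0,\qquad Z''+QZ=\re^{2s}Z^3 .
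\end{equation}
Let $\chi$ be the multiple of $\psi$ with $\chi'(0)=-1$, so that $\chi(0)=0$ and $\chi''+Q\chi=0$. Let $s_c<0$ be the zero of $Q$. We write $\Phi_*=\Phi(\cdot+s_*)$.

\subsection{Convergence to the critical front}

\begin{Lemma}\label{l:Q}
We have $s_c\le-\eta^{-1/2}$. For $s\ge0$, $0<Q\le\eta(1+s)$. For $s\le0$, $|\chi'|\le1$. For all $s$,
\[
|Q|\le5\eta(1+s^2),\qquad|\chi+s|\le C\eta(1+|s|)^6 .
\]
\end{Lemma}

\begin{proof}
At $s_c$ we have $\chi'/\chi>0$, and $Q\le\eta$ on $[s_c,0]$. Sturm comparison gives $|s_c|\ge\pi/(2\sqrt\eta)$. Since $t(\zeta_k)=(k+1)\pi$, Proposition \ref{p:convex} gives $Q'(0)\le\eta^{3/2}$. Concavity then gives the bound for $s\ge0$.

On $[s_c,0]$ we have $|Q|\le\eta$. Let $s\le s_c$. If $c\ge1$, then $|Q|\le5\le5\eta s^2$. If $c<1$, then $\mu(\zeta_k)\le1/2$, so $Q'\le\frac43Q'(0)$ everywhere. The bound on $|Q|$ follows in both cases.

The quantity $\chi'^2+Q\chi^2$ is nondecreasing, and $|\chi'|$ increases on $(-\infty,s_c]$. So $|\chi'|\le1$ for $s\le0$. For $s\ge0$, the quantity $\chi^2+\chi'^2/Q$ is nonincreasing, so $\chi'^2\le1+s$. The last bound now follows from
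\begin{equation}\label{e:chi}
\chi(s)+s=-\int_0^s(s-\sigma)Q(\sigma)\chi(\sigma)\,d\sigma .\qedhere
\end{equation}
\end{proof}

\begin{Lemma}\label{l:conv}
Let $U$ be the rescaled front $u_k$. As $\eta\to0$, $U\to\Phi_*$ locally uniformly. There is a constant $T$ such that, for small $\eta$, $|U|\le C|s|\re^s$ on $(-\infty,-T]$, and $U$ is positive and increasing on $[-T,\infty)$.
\end{Lemma}

\begin{proof}
Since $(\re^{-s}\Phi)''=\re^{-s}\Phi^3$, the function $Z_*=\re^{-s}\Phi_*$ satisfies
\begin{equation}\label{e:Zstar}
Z_*(s)=\int_s^\infty(\sigma-s)\re^{-\sigma}\Phi_*^3\,d\sigma=-B_*s+\cO(|s|^3\re^{2s})\quad(s\to-\infty),\qquad B_*=\int_\R\re^{-\sigma}\Phi_*^3\,d\sigma .
\end{equation}
Here we used $\int\sigma\re^{-\sigma}\Phi_*^3=0$, which is \eqref{e:sstar}.

\emph{The left tail.} Relabel the shooting family by $B=\lim_{s\to-\infty}Z/\chi$, which is a positive multiple of $A$. We claim that, for a large fixed $T$, small $\eta$, and $0<B\le2B_*$,
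\begin{equation}\label{e:left}
|Z-B\chi|+|Z'-B\chi'|\le CB|s|^3\re^{2s}\qquad(s\le-T).
\end{equation}
On $(-\infty,s_c]$, the functions $|\chi|\le|s|$ and $f=Z/\chi$ increase, and $(\chi^2f')'=\re^{2s}\chi^4f^3$. Hence $0\le f'\le\frac12s^2\re^{2s}f^3$, which gives \eqref{e:left} there. On $[s_c,-T]$ we have $0\le Q\le1/4$, so the linear propagator from $\sigma$ to $s$ is bounded by $C\re^{(s-\sigma)/2}$. Variation of constants gives \eqref{e:left} as long as $|Z|\le2B|s|$. This condition persists if $T$ is large.

By \eqref{e:left} and Lemma \ref{l:Q}, $Z(-T)>0$ for all these $B$. Zeros are simple and lie to the right of $s_c$. So their number in $(-\infty,-T]$ does not depend on $B$. Letting $B\to0$ shows that it equals the number for $\chi$, which is $k$.

\emph{The limit problem.} As $\eta\to0$, \eqref{e:left} shows that $Z$ converges to the unique solution $Z_B$ of
\[
Z(s)=-Bs+\int_{-\infty}^s(s-\sigma)\re^{2\sigma}Z(\sigma)^3\,d\sigma .
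\]
The convergence is in $C^1$ on compact subsets of the interval of existence, locally uniformly in $B$. By \eqref{e:Zstar}, $Z_{B_*}=Z_*$. The Wronskian $Z_B'Z_*-Z_BZ_*'$ vanishes at $-\infty$, and its derivative is $\re^{2s}Z_BZ_*(Z_B^2-Z_*^2)$.

If $B<B_*$, the Wronskian is negative and decreasing while $Z_B>0$. Since $Z_*\to0$ at $+\infty$, the quotient $Z_B/Z_*$ reaches zero. For small $\eta$, the solution $Z$ therefore has at least $k+1$ zeros.

If $B>B_*$, the quotient increases from $B/B_*$. So $\re^sZ_B$ stays positive, passes $1$, and is then unbounded. For small $\eta$, we thus have $U>2$ and $U'>0$ at a fixed point, with exactly $k$ zeros before it. From there on, $U''\ge U^3/2$ while $Q\le1$. This forces blow-up within a bounded distance, and there are no further zeros.

By \eqref{e:S}, the value of $B$ that belongs to $u_k$ tends to $B_*$. The lemma follows from \eqref{e:left} and Theorem \ref{t:1}(i).
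\end{proof}

\subsection{The phase condition}

From now on, $U$ is the front. The Wronskian $Z'\chi-Z\chi'$ vanishes at both ends of the line. Integrating its derivative gives the exact relation
\begin{equation}\label{e:magic}
\int_\R\re^{-s}U^3\chi\,ds=0 .
\end{equation}
Relations of this kind were used by Berestycki, Brunet and Derrida \cite{BBD} to locate fronts in the homogeneous KPP equation. Define
\[
V=U-\Phi_*,\qquad \mathcal N=3\Phi_*V^2+V^3,\qquad L=\partial_s^2-2\partial_s+1-3\Phi_*^2,\qquad \mathcal I(V)=3\int_\R s\,\re^{-s}\Phi_*^2V\,ds .
\]
Then \eqref{e:U}, \eqref{e:magic} and \eqref{e:sstar} give
\begin{equation}\label{e:sys}
LV=\mathcal N-QU,\qquad \mathcal I(V)=\int_\R\re^{-s}\big[U^3(\chi+s)-s\mathcal N\big]\,ds .
\end{equation}
For $m\ge1$ we use the norms
\[
\|f\|_m=\sup_{s\in\R}\frac{|f(s)|}{(1+|s|)^m\min(1,\re^s)} .
\]

\begin{Lemma}\label{l:lin}
Let $f$ be continuous with $\|f\|_m<\infty$, and let $a\in\R$. The problem $LV=f$, $\mathcal I(V)=a$ has a unique solution of at most polynomial growth at $+\infty$. It satisfies $\|V\|_{m+2}\le C_m(\|f\|_m+|a|)$.
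\end{Lemma}

\begin{proof}
On $[0,\infty)$, $L$ has an exponential dichotomy, with limiting exponents $1\pm\sqrt3$. So $LV=f$ has a solution there with $|V|+|V'|\le C\|f\|_m(1+s)^m$. For $s\le0$ we have
\[
(\re^{-s}V)''=3\Phi_*^2\,\re^{-s}V+\re^{-s}f,
\]
and $\Phi_*^2$ decays exponentially. By Gronwall's inequality, the continuation satisfies $\|V\|_{m+2}\le C\|f\|_m$. The homogeneous solutions of polynomial growth at $+\infty$ are the multiples of $\Phi_*'$. Finally, $\|\Phi_*'\|_1<\infty$ and $\mathcal I(\Phi_*')=\int(s-1)\re^{-s}\Phi_*^3\,ds=-B_*\ne0$.
\end{proof}

\begin{proof}[Proof of \eqref{e:loc}]
Enlarge $T$ so that $\Phi_*(T)>0.9$. For small $\eta$, both $U$ and $\Phi_*$ exceed $0.9$ on $[T,\infty)$. There,
\[
V''-2V'-PV=-QU,\qquad P=U^2+U\Phi_*+\Phi_*^2-1\ge0.9\,U .
\]
Since $V$ is bounded and $0<Q\le\eta(1+s)$, the maximum principle gives
\[
|V(s)|\le|V(T)|+2\eta(1+s)\qquad(s\ge T).
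\]
Together with Lemma \ref{l:conv}, this shows that $\|U\|_1\le C$ and $\|V\|_5\to0$. It also shows that
\[
\|\mathcal N\|_3+\int_\R|s|\re^{-s}|\mathcal N|\,ds\le C(\|V\|_5+\eta)^2,
\]
where for $s\le T$ we use $|\mathcal N|\le C\|V\|_5^2(1+|s|)^{15}\re^{3s}$. By Lemma \ref{l:Q}, $\|QU\|_3$ and $\int\re^{-s}|U^3(\chi+s)|\,ds$ are both $\cO(\eta)$. Applying Lemma \ref{l:lin} to \eqref{e:sys}, we obtain $\|V\|_5\le C\eta+C(\|V\|_5+\eta)^2$. Hence
\begin{equation}\label{e:Vest}
\|V\|_5\le C\eta .
\end{equation}
The interface is the point $s_\fr>-T$ at which $U=1/2$. Since $\Phi_*(-s_*)=1/2$ and $\Phi_*'>0$, we get $s_\fr=-s_*+\cO(\eta)$. This is \eqref{e:loc}.
\end{proof}

\section{The two singular limits: the proof of Theorem \ref{t:3}}\label{s:exp}

\subsection{Slow ramps}

Fix $c$ and $k$, and put $\delta=\eps^{1/3}$. In the variable $\tau=\eps\zeta$, the equation for $\psi$ has a simple turning point at $\tanh\tau=c^2/4$. Let $\hat\tau$ be the analytic local coordinate with
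\[
\frac23\hat\tau^{3/2}=\int_0^{q}\frac{\sqrt x\,dx}{1-(c^2/4+x)^2},\qquad\text{so that}\qquad
\hat\tau=\gamma^{-2/3}q\Big(1+\frac{c^2}{5\gamma}q+\cO(q^2)\Big).
\]
We use Olver's turning point theorem \cite[Ch.~11, Theorem 7.1]{Olv}. It gives smooth functions $a_0=1,a_1,\dots$ and $b_0,b_1,\dots$ such that, for every $n$ and up to a positive factor, $\psi$ equals
\[
\Ai(-\delta^{-2}\hat\tau)\sum_{j\le n}\eps^{2j}a_j(\hat\tau)+\eps^{4/3}\Ai'(-\delta^{-2}\hat\tau)\sum_{j<n}\eps^{2j}b_j(\hat\tau)+\cO(\eps^{2n}),
\]
uniformly for bounded $\delta^{-2}\hat\tau$. There are no zeros with $q\le0$, and the zeros of $\Ai$ are simple. So the value of $\hat\tau$ at $\zeta_k$ is $\Omega_k\delta^2+\cO(\eps^2)$, and it has a complete expansion in powers of $\delta^2$. Consequently $\eps\zeta_k$ has such an expansion too, and
\begin{equation}\label{e:muk}
\mu(\zeta_k)=\frac{c^2}4+\Omega_k\gamma^{2/3}\eps^{2/3}-\frac{c^2}5\Omega_k^2\gamma^{1/3}\eps^{4/3}+\cO(\eps^2).
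\end{equation}
In particular $\eta=\cO(\delta^2)$. Combining \eqref{e:muk} with \eqref{e:loc} and $\mu_\zeta=\eps(1-\mu^2)$ gives \eqref{e:new}.

It remains to show that the expansion continues. Apply Taylor's theorem to
\[
Q(s)=4c^{-2}\tanh(\eps\zeta_k+2\delta^3s/c)-1 .
\]
This expands $Q$ to every order $n$ in $\delta$. The coefficients are polynomials in $s$, and the remainder is bounded on $\R$ by $\delta^{n+1}$ times a polynomial in $|s|$. Iterating \eqref{e:chi} gives the same for $\chi+s$. Both expansions start at order $\delta^2$.

We claim that for each $n$ there are an $m$ and smooth functions $V_j$, independent of $\delta$, with $\|V_j\|_m<\infty$ and
\[
\Big\|V-\sum_{j=2}^n\delta^jV_j\Big\|_m=\cO(\delta^{n+1}).
\]
For $n=1$ this is \eqref{e:Vest}. Suppose that it holds for $n$. Every occurrence of $V$ on the right sides of \eqref{e:sys} is multiplied by $V$, $Q$ or $\chi+s$, each of which is $\cO(\delta^2)$. The integrands are bounded by polynomials times $\min(\re^{2s},\re^{-s})$. So both right sides have expansions to order $n+1$, with a larger $m$. Lemma \ref{l:lin} gives the claim for $n+1$.

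The equation $\Phi_*(s)+\sum_{j=2}^n\delta^jV_j(s)=1/2$ has a simple root near $-s_*$ that is smooth in $\delta$. By the claim, this root differs from $s_\fr$ by $\cO(\delta^{n+1})$. Since $\mu_{\fr,k}=\tanh(\eps\zeta_k+2\delta^3s_\fr/c)$, part (i) follows. \qed

\subsection{Speeds close to $2$}

Fix $\eps$, and put $a=\kappa/(2\eps)$ and $b=\omega/(2\eps)$. The connection formula for \eqref{e:hyp} at infinity shows that $\psi$ is a positive multiple of
\[
\mathrm{Im}\big[\re^{\ri(\omega\zeta-\vartheta)}\big(1+\cO(\re^{-2\eps\zeta})\big)\big],\qquad
\vartheta=\arg\frac{\Gamma(a+\ri b)\,\Gamma(1+a+\ri b)}{\Gamma(1+2\ri b)} .
\]
The error is uniform as $\omega\to0$. In that limit,
\[
\frac\vartheta\omega=\frac1\eps\Big[\frac{\Gamma'}\Gamma(a)-\Gamma'(1)\Big]+\frac1\kappa+\cO(\omega^2).
\]
Since $q\le\omega^2$ and $\psi'(0)>0$, Sturm comparison gives $\zeta_0\ge\pi/(2\omega)$. Hence $\omega\zeta_k=(k+1)\pi+\vartheta$, up to an error that is exponentially small in $1/\omega$. Now use \eqref{e:loc}, and note that $\eta$, $\omega^2$ and $\kappa-\sqrt2$ are all $\cO(2-c)$. This proves (ii). \qed

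\section{Discussion and future directions}\label{s:disc}

\paragraph{The critical regime}
Theorem \ref{t:1} includes the speeds $0<c\lesssim\eps^{1/3}$, but the estimate \eqref{e:loc} requires $\eta\le\eta_0$. When $\eta$ is not small, the interface is no longer expected to resemble the critical KPP front. For small $\eps$ and $c\sim\eps^{1/3}$, the relevant inner problem is the Painlev\'e equation with drift studied in \cite{GKS}. We have not located the interface in that regime, nor for fronts with $k\gtrsim1/\eps$ at fixed $c$.

\paragraph{Other ramps}
In the proof of Theorem \ref{t:1}, the particular shape of the hyperbolic tangent enters through Proposition \ref{p:convex}. We do not claim uniqueness of sign-changing fronts for every monotone ramp. It would be interesting to know whether concavity of the ramp on $\{\mu>0\}$ is enough.

\paragraph{Connecting orbits}
Theorem \ref{t:1} lists all bounded equilibria in the moving frame, together with their Morse indices. A natural next step is to find the orbits of the parabolic equation that connect them.

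\appendix
\section{The constant $s_*$ is positive}\label{a:1}

\begin{Lemma}
We have $s_*>1/6$.
\end{Lemma}

\begin{proof}
Let $z=1-\Phi'/\Phi$. Then $z'=z^2-\Phi^2$ and $\Phi'=(1-z)\Phi$, so
\[
\frac{dz}{d\Phi}=\frac{z^2-\Phi^2}{(1-z)\Phi},\qquad 1-z\sim(\sqrt3-1)(1-\Phi)\quad\text{as }\Phi\to1 .
\]
We claim that $\frac45\sqrt\Phi<z<\frac13+\frac23\Phi$ for $0<\Phi<1$. This holds near $\Phi=1$. Decrease $\Phi$ and consider a first contact.

At a contact with the upper curve we would have $dz/d\Phi\le2/3$. But the equation gives $dz/d\Phi=(z+\Phi)/(2\Phi)>1$ there. At a contact with the lower curve, with $x=\sqrt\Phi$, we would have
\[
\frac{0.64-x^2}{1-0.8x}\ge\frac{0.4}{x},\qquad\text{that is,}\qquad 0.96x-x^3\ge0.4 .
\]
But $0.96x-x^3<0.37$ for $x\geq0$. This proves the claim.

The representation in \eqref{e:Zstar} shows that $1/z+s\to s_*$ as $s\to-\infty$. Also, $(1/z+s)'=\Phi^2/z^2$. For $\Phi\le1/2$ we have $z<2/3$, and $z^2(1-z)$ increases on $[0,2/3]$. Therefore
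\[
s_*=\frac1{z|_{\Phi=1/2}}-\int_0^{1/2}\frac{\Phi\,d\Phi}{z^2(1-z)}
>\frac32-\int_0^{1/2}\frac{d\Phi}{0.64\,(1-0.8\sqrt\Phi)} .
\]
With $x_0=0.4\sqrt2$, the last integral equals $2\,(-\ln(1-x_0)-x_0)/0.64^2=1.310\ldots<4/3$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BF} H.~Berestycki and J.~Fang. Forced waves of the Fisher--KPP equation in a shifting environment. \emph{J. Differential Equations} 264 (2018), 2157--2183.
\bibitem{BBD} J.~Berestycki, \'E.~Brunet, and B.~Derrida. A new approach to computing the asymptotics of the position of Fisher-KPP fronts. \emph{EPL} 122 (2018), 10001.
\bibitem{Cof} C.~V.~Coffman. Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions. \emph{Arch. Rational Mech. Anal.} 46 (1972), 81--95.
\bibitem{CGY} C.~Cort\'azar, M.~Garc\'ia-Huidobro, and C.~Yarur. On the uniqueness of sign changing bound state solutions of a semilinear equation. arXiv:1001.4729.
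\bibitem{CC} A.~Couairon and J.-M.~Chomaz. Fully nonlinear global modes in slowly varying flows. \emph{Phys. Fluids} 11 (1999), 3688--3703.
\bibitem{GKS} R.~Goh, T.~J.~Kaper, and A.~Scheel. Pitchfork bifurcation along a slow parameter ramp: coherent structures in the critical scaling. arXiv:2401.05672.
\bibitem{GKSV} R.~Goh, T.~J.~Kaper, A.~Scheel, and T.~Vo. Fronts in the wake of a parameter ramp: slow passage through pitchfork and fold bifurcations. arXiv:2212.09131.
\bibitem{GKPR} R.~Goh, B.~Krewson, N.~Patel, and K.~Ratcliff. Patterned fronts in the wake of a parameter ramp in the complex Ginzburg Landau equation. arXiv:2605.24209.
\bibitem{Har} P.~Hartman. On differential equations and the function $J_\mu^2+Y_\mu^2$. \emph{Amer. J. Math.} 83 (1961), 154--188.
\bibitem{HZ} H.~Hu and X.~Zou. Existence of an extinction wave in the Fisher equation with a shifting habitat. \emph{Proc. Amer. Math. Soc.} 145 (2017), 4763--4771.
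\bibitem{Kw} M.~K.~Kwong. Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$. \emph{Arch. Rational Mech. Anal.} 105 (1989), 243--266.
\bibitem{Mil} W.~E.~Milne. The numerical determination of characteristic numbers. \emph{Phys. Rev.} 35 (1930), 863--867.
\bibitem{Olv} F.~W.~J.~Olver. \emph{Asymptotics and Special Functions}. Academic Press, 1974.
\bibitem{Wei} J.~Weidmann. \emph{Spectral Theory of Ordinary Differential Operators}. Lecture Notes in Math. 1258, Springer, 1987.
\end{thebibliography}

\end{document}
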